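\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbL}{{\mathbb L}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pr}{\operatorname{pr}}

\newenvironment{pf}{\smallskip\noindent{\bf Proof.}\ }{\qed\smallskip}

\title[The rationality criterion for surfaces]{A short proof of the rationality criterion for motivic zeta-functions of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The zeta-function of a variety over a finite field counts the points of its
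symmetric powers, and Dwork proved that it is rational. Kapranov \cite{Ka}
proposed to keep the symmetric powers themselves in place of their numbers of
points. Over $\bbC$, one works in the Grothendieck ring
$K=K_0[\mathcal V_\bbC]$, which is generated by the classes of varieties, with
$[X]=[Y]+[X\setminus Y]$ for $Y$ closed in $X$ and $[X][Y]=[X\times Y]$. The
{\bf motivic zeta-function} of $X$ is
$$\zeta_X(t)=\sum_{n=0}^\infty[\Sym^nX]\,t^n\in K[[t]].$$
Kapranov showed that it is rational for curves and raised the question of higher
dimensions. Larsen and Lunts found that rationality fails for surfaces of
geometric genus at least $2$ \cite{LL1}, and then decided the question for all
surfaces \cite[Theorems 1.1, 3.9, 7.6]{LL2}:

\begin{thm}[Larsen--Lunts]
\label{main}
Let $X$ be a complex surface. If $X$ has Kodaira dimension $-\infty$, then
$\zeta_X(t)$ is globally rational. Otherwise, $\zeta_X(t)$ is not pointwise
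rational.
\end{thm}

The two notions of rationality are recalled in \S2. The first implies the second,
so the criterion holds in either sense. Our purpose is to give a short proof of
it. The rationality assertion (Theorem~\ref{positive}) is the easy half, and for
it we follow the known route. The simplification is in the irrationality
assertion (Theorem~\ref{negative}).

The proof of irrationality in \cite{LL2} has three substantial ingredients. It
builds {\bf motivic measures}, that is, homomorphisms from $K$ to a field, out of
Adams operations; for this, vector bundles modulo split exact sequences must be
shown to form a special $\lambda$-ring. It evaluates these measures on $\Sym^nX$
by means of the Hilbert scheme and G\"ottsche's formula \cite{Go} for its class.
And it uses a periodicity theorem for rational series whose coefficients lie in a
free abelian group. Shein \cite{Sh} has extended the irrationality assertion to
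all dimensions $\ge2$. He uses the same measures, and replaces G\"ottsche's
formula by a theorem that symmetric powers of non-singular varieties have
$\bbL$-rational singularities. Burke \cite{Bu} has proved a version for the graded
Grothendieck ring, also using Adams operations.

We keep the plan of \cite{LL2}, which is to attach to $\Sym^nX$ a polynomial
$g_n(s)$ whose degree grows with $n$ while each coefficient stays bounded. Three
observations let us do without all the ingredients just listed.

The first is that plurigenera can be reached by taking several copies of the
cotangent bundle. For $Z$ non-singular and projective, the polynomial
$$h_Z(s)=\sum_i\dim H^0\bigl(Z,\Lambda^i(\Omega_Z^{\oplus m})\bigr)\,s^i$$
is multiplicative by the K\"unneth formula, and its coefficient in degree
$m\dim Z$ is the $m$th plurigenus. It defines a measure with values in a
polynomial ring which has one variable for each irreducible polynomial in
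$1+s\bbZ[s]$. For $m=1$ this is the measure of \cite{LL1}.

The second is that the measure of $\Sym^nX$ need not be computed. We only need to
know one monomial which occurs in it. Any resolution $Z_n$ supplies one, namely
the monomial given by $g_n=h_{Z_n}$, because its degree is too large for varieties
of smaller dimension to cancel it. This device comes from \cite[\S3]{LL1}, where it
is used for the geometric genus.

The third is that a rational series involves only finitely many of the variables,
whereas an infinite family of polynomials in $1+s\bbZ[s]$ with each coefficient
bounded has infinitely many irreducible factors. The example to keep in mind is a
K3 surface with $m=1$, where $g_n=1+s^2+\cdots+s^{2n}$. An appeal to finite
generation also appears in recent work of Ershov \cite[\S14.9]{Er}, who proves
irrationality and transcendence for certain rationally connected varieties by
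means of Brauer classes and unramified cohomology.

Apart from resolution of singularities and classical facts, we use one outside
result for Theorem~\ref{main}: multiplicative stable birational invariants extend
to $K$ (Theorem~\ref{extension}). This consequence of weak factorization says
nothing about symmetric powers, and it is also the starting point of \cite{LL2}
and \cite{Sh}. In \S6 we note that the argument extends to higher dimensions and
gives transcendence.

A {\bf variety} is a reduced separated $\bbC$-scheme of finite type, and a
{\bf surface} is a variety of dimension $2$. A {\bf model} of an irreducible
variety is a connected non-singular projective variety birational to it. The
Kodaira dimension of a variety is the largest Kodaira dimension of a model of one
of its top-dimensional components. We put $\bbL=[\bbA^1]$, and write $K_{\le e}$
for the subgroup of $K$ generated by varieties of dimension $\le e$. If
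$\dim Y=e$, and $Y_1,\ldots,Y_r$ are irreducible varieties birational to the
$e$-dimensional components of $Y$, then
\begin{equation}
\label{leading}
[Y]\equiv[Y_1]+\cdots+[Y_r]\pmod{K_{\le e-1}}.
\end{equation}
By resolution of singularities and induction, $K_{\le e}$ is therefore generated
by connected non-singular projective varieties of dimension $\le e$.

Splitting a zero-cycle into its parts on and off a closed subvariety $Y\subset X$
gives $\zeta_X=\zeta_Y\zeta_{X\setminus Y}$. Hence $\zeta$ defines a group
homomorphism
$$\zeta\colon K\to1+tK[[t]].$$
We form symmetric powers only of quasi-projective varieties. As usual, the
zeta-function of any other variety is that of the disjoint union of the pieces of
a quasi-projective stratification.

\section{Rationality of power series}

The following definitions are those of \cite[\S2]{LL2}.

\begin{defn}
Let $A$ be a commutative ring. A series $f\in A[[t]]$ is {\bf globally rational}
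if there are $b,c\in A[t]$ for which the equation $by=c$ has $y=f$ as its only
solution in $A[[t]]$. It is {\bf pointwise rational} if its image under every
homomorphism from $A$ to a field is the expansion of a rational function.
\end{defn}

A quotient of two polynomials with constant term $1$ is globally rational, since
the denominator is a unit of $A[[t]]$. The next lemma is part of
\cite[Proposition 2.4]{LL2}. It serves only to show that the two conclusions of
Theorem~\ref{main} exclude each other.

\begin{lemma}
Global rationality implies pointwise rationality.
\end{lemma}

\begin{pf}
Let $f$ be the only solution of $by=c$, and let $\Phi\colon A\to k$ be a
homomorphism to a field. The coefficients of $b$ generate an ideal $I$, and by
uniqueness $I$ has zero annihilator. Being finitely generated, $I$ remains
non-zero after localization at $\ker\Phi$. By Nakayama's lemma $I\otimes_Ak\ne0$,
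so there is a non-zero $A$-linear map $\ell\colon I\to k$. Applying it to the
coefficients of $bf=c$ gives $\ell(b)\Phi(f)=\ell(c)$, with $\ell(b)\ne0$.
\end{pf}

Let $M$ be the multiplicative monoid $1+s\bbZ[s]$. We denote by $x_g$ the basis
element of the monoid ring $\bbZ[M]$ corresponding to $g\in M$, and we say that
$g$ {\bf occurs} in $a\in\bbZ[M]$ if $x_g$ has non-zero coefficient in $a$. By
unique factorization in $\bbZ[s]$, the monoid $M$ is freely generated by the set
$P$ of irreducible polynomials with constant term $1$. Thus $\bbZ[M]$ is the
polynomial ring in the variables $x_p$, $p\in P$, and the $x_g$ are its monomials.
Let $F$ be its fraction field.

Call a sequence $g_1,g_2,\ldots$ in $M$ {\bf bounded} if, for each $i$, the
coefficient of $s^i$ in $g_n$ takes only finitely many values as $n$ varies. The
following lemma is proved with the logarithmic derivative, in the manner of the
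Mason--Stothers theorem.

\begin{lemma}
\label{primes}
If $g_1,g_2,\ldots$ is a bounded sequence of distinct elements of $M$, then
infinitely many $p\in P$ divide some $g_n$.
\end{lemma}

\begin{pf}
Suppose all the $g_n$ are products of powers of $p_1,\ldots,p_r\in P$. Put
$q=p_1\cdots p_r$ and $k=\deg q$. By boundedness, there are $a\ne b$ with
$g_a\equiv g_b\pmod{s^{k+1}}$. Then
$$u=g_a/g_b=p_1^{e_1}\cdots p_r^{e_r}\qquad(e_j\in\bbZ)$$
lies in $1+s^{k+1}\bbZ[[s]]$. Hence
$$q\,\frac{u'}{u}=\sum_{j=1}^re_j\,p_j'\,\frac{q}{p_j}$$
is a polynomial of degree $<k$ which is divisible by $s^k$. So $u'=0$, and $u=1$,
contrary to $g_a\ne g_b$.
\end{pf}

\begin{prop}
\label{criterion}
Let $f=\sum a_nt^n$ with $a_n\in\bbZ[M]$. Suppose there is a bounded sequence of
distinct elements $g_1,g_2,\ldots$ of $M$ such that $g_n$ occurs in $a_n$ for all
$n\ge1$. Then $f$ is not rational over $F$.
\end{prop}

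\begin{pf}
The numerator and denominator of a rational function over $F$ involve only
finitely many of the variables $x_p$, and all coefficients of its expansion lie
in the field generated by those variables. On the other hand, the polynomial
$a_n$ involves $x_p$ whenever $p$ divides $g_n$. By Lemma~\ref{primes}, the $a_n$
together involve infinitely many variables.
\end{pf}

\section{The rationality theorem}

This section follows the lines of \cite[\S3]{LL2}, and is included to make the
proof of Theorem~\ref{main} complete. Let $R\subset1+tK[[t]]$ be the subgroup
generated by the polynomials with constant term $1$. Its elements are globally
rational, and it is stable under the substitution $t\mapsto\bbL t$.

\begin{lemma}[Kapranov \cite{Ka}]
\label{curves}
The homomorphism $\zeta$ maps $K_{\le1}$ into $R$.
\end{lemma}

\begin{pf}
It is enough to consider a point, whose zeta-function is $(1-t)^{-1}$, and a
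connected non-singular projective curve $C$. Let $C$ have genus $g$ and Jacobian
$J$. For $n\ge2g$, the Abel--Jacobi map makes $\Sym^nC$ the projectivization of a
vector bundle of rank $n-g+1$ on $J$ \cite[VII, \S2]{ACGH}. Hence
$$[\Sym^nC]=[J](1+\bbL+\cdots+\bbL^{n-g}),$$
and $(1-t)(1-\bbL t)\zeta_C(t)$ is a polynomial.
\end{pf}

\begin{lemma}[Totaro, see {\cite[Lemma 4.4]{Go}}]
\label{line}
If $Y$ is quasi-projective, then $\zeta_{Y\times\bbA^1}(t)=\zeta_Y(\bbL t)$.
\end{lemma}

\begin{pf}
Fix a partition $n=\sum_ii\,a_i$. Let $W\subset\Sym^nY$ be the stratum of cycles
with exactly $a_i$ points of multiplicity $i$ for each $i$, and let $W'$ be its
preimage in $\Sym^n(Y\times\bbA^1)$. It suffices to prove $[W']=\bbL^n[W]$.

The group $G=\prod_iS_{a_i}$ acts freely on the open set
$U\subset\prod_iY^{a_i}$ of tuples of distinct points. The natural morphisms
$$U/G\to W,\qquad
\Bigl(U\times\prod_i(\Sym^i\bbA^1)^{a_i}\Bigr)\Big/G\to W'$$
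are bijective. In characteristic zero, a bijective morphism is an isomorphism over
a dense open set, so by Noetherian induction its source and target have the same
class. Since $\Sym^i\bbA^1\cong\bbA^i$, the second source is
$(U\times\bbA^n)/G$, where $G$ permutes the coordinates of $\bbA^n$. By \'etale
descent this is a Zariski locally trivial vector bundle of rank $n$ over $U/G$,
so its class is $\bbL^n[U/G]$.
\end{pf}

\begin{thm}
\label{positive}
For a surface $X$ of Kodaira dimension $-\infty$, the series $\zeta_X(t)$ lies in
$R$. In particular, it is globally rational.
\end{thm}

\begin{pf}
By Enriques' theorem \cite[Chapter VI]{Be}, each $2$-dimensional component of $X$
is birational to $C_j\times\bbA^1$ for some non-singular projective curve $C_j$.
By (\ref{leading}), $[X]=\sum_j[C_j\times\bbA^1]+a$ with $a\in K_{\le1}$.
Lemmas \ref{line} and \ref{curves} now give
$\zeta_X(t)=\zeta(a)\prod_j\zeta_{C_j}(\bbL t)\in R$.
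\end{pf}

\section{Motivic measures $\nu_m$}

We construct measures by means of the following result.

\begin{thm}[{\cite[Theorem 2.3]{LL1}}]
\label{extension}
Suppose that to every connected non-singular complete variety $Z$ there is
assigned an element $\Psi(Z)$ of a commutative monoid $G$. Assume that $\Psi(Z)$
depends only on the birational class of $Z$, that
$\Psi(Y\times Z)=\Psi(Y)\Psi(Z)$, and that $\Psi(\bbP^n)=1$ for all $n\ge0$. Then
there is a unique ring homomorphism $K\to\bbZ[G]$ which sends each such $[Z]$ to
the basis element $\Psi(Z)$.
\end{thm}

Fix $m\ge1$. For $Z$ connected, non-singular and complete, put
$$T^i(Z)=H^0\bigl(Z,\Lambda^i(\Omega_Z^{\oplus m})\bigr),\qquad
h_Z(s)=\sum_i\dim T^i(Z)\,s^i,$$
where $\Omega_Z$ is the cotangent bundle. The sum $T(Z)=\bigoplus_iT^i(Z)$ is a
finite-dimensional graded-commutative algebra with $T^0(Z)=\bbC$, so $h_Z\in M$.

\begin{lemma}
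\label{properties}
Let $Y$ and $Z$ be connected, non-singular and complete.
\begin{enumerate}
\item[(i)] Pull-back along a dominant rational map $Y\dashrightarrow Z$ gives
injections $T^i(Z)\to T^i(Y)$. In particular, $h_Z$ is a birational invariant.
\item[(ii)] The wedge product gives an isomorphism
$T(Y)\otimes T(Z)\to T(Y\times Z)$. In particular, $h_{Y\times Z}=h_Yh_Z$.
\item[(iii)] $h_{\bbP^n}=1$ for all $n\ge0$.
\item[(iv)] $\deg h_Z\le m\dim Z$, with equality if and only if
$H^0(Z,\omega_Z^{\otimes m})\ne0$.
\end{enumerate}
\end{lemma}

\begin{pf}
(i) The map is defined outside a set of codimension $\ge2$, and sections of vector
bundles on $Y$ extend across such a set. Pull-back is injective because the map is
generically smooth.

(ii) The bundle $\Omega_{Y\times Z}^{\oplus m}$ is the direct sum of the
pull-backs of $\Omega_Y^{\oplus m}$ and $\Omega_Z^{\oplus m}$. Its exterior
algebra is therefore the external tensor product of theirs, and the K\"unneth
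formula applies.

(iii) On $\bbP^1$, the bundle $\Lambda^i(\Omega^{\oplus m})$ is a sum of copies of
$\cO(-2i)$, so $h_{\bbP^1}=1$. Since $\bbP^n$ is birational to $(\bbP^1)^n$, the
general case follows from (i) and (ii).

(iv) The bundle $\Omega_Z^{\oplus m}$ has rank $m\dim Z$ and determinant
$\omega_Z^{\otimes m}$.
\end{pf}

By Theorem~\ref{extension}, there is a ring homomorphism
$$\nu_m\colon K\to\bbZ[M]\subset F$$
with $\nu_m([Z])=x_{h_Z}$ for all connected non-singular complete $Z$. For other
varieties, the following information will be enough.

\begin{lemma}
\label{occurs}
Let $Y$ be a variety of dimension $e$, and let $Z$ be a model of one of its
$e$-dimensional components. If $H^0(Z,\omega_Z^{\otimes m})\ne0$, then $h_Z$
occurs in $\nu_m([Y])$.
\end{lemma}

\begin{pf}
By (\ref{leading}), $[Y]=[Y_1]+\cdots+[Y_r]+a$, where the $Y_j$ are models of the
$e$-dimensional components, $Y_1=Z$, and $a\in K_{\le e-1}$. The monomial
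$x_{h_Z}$ has positive coefficient in $\sum_j\nu_m([Y_j])$. By
Lemma~\ref{properties}(iv), $h_Z$ has degree $me$, while every polynomial
occurring in $\nu_m(a)$ has degree $\le m(e-1)$.
\end{pf}

\section{The irrationality theorem}

In the two lemmas below, $X$ is a connected non-singular projective surface,
$\pi\colon X^n\to\Sym^nX$ is the quotient map, and $\rho\colon Z_n\to\Sym^nX$ is
any projective resolution of singularities. We write $\pr_j\colon X^n\to X$ for
the projections.

The first lemma is known \cite[Lemmas 7.2, 7.3]{LL2}, \cite{AA}. We prove it
directly, using the classical fact that square-integrable forms of top degree have
no poles.

\begin{lemma}
\label{plurigenus}
If $H^0(X,\omega_X^{\otimes m})\ne0$, then
$H^0(Z_n,\omega_{Z_n}^{\otimes m})\ne0$ for all $n\ge1$.
\end{lemma}

\begin{pf}
The wedge product identifies $\omega_{X^n}$ with $\bigotimes_j\pr_j^*\omega_X$.
Thus a rational section $\alpha$ of $\omega_X^{\otimes k}$, $k\ge0$, gives a
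rational section $\alpha^{\boxtimes n}=\prod_j\pr_j^*\alpha$ of
$\omega_{X^n}^{\otimes k}$. It is $S_n$-invariant, because $2$-forms commute. Since
$\bbC(Z_n)=\bbC(X^n)^{S_n}$, it is the pull-back of a unique rational section
$\alpha_n$ of $\omega_{Z_n}^{\otimes k}$. Take
$0\ne\alpha\in H^0(X,\omega_X^{\otimes m})$. Then $\alpha_n\ne0$, and we claim
that $\alpha_n$ is regular.

As $X$ is projective, any $n$ points of $X$ lie in an affine open set $U$ on which
$\omega_X$ has a generator $\eta$. The corresponding open sets
$V=\rho^{-1}(\Sym^nU)$ cover $Z_n$. Writing $\alpha=f\eta^m$ with $f\in\cO(U)$, we
have $\alpha_n=f_n\eta_n^m$. The function $f_n$ is regular on $\Sym^nU$, hence on
$V$. It remains to see that the $2n$-form $\eta_n$ is regular on $V$.

Let $B\subset V$ be compact in the complex topology. Since $\pi$ is finite,
$B'=\pi^{-1}(\rho(B))$ is a compact subset of $U^n$. Outside sets of measure zero,
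$\rho$ is an isomorphism and $\pi$ is a covering map, so
$$\int_B\bigl|\eta_n\wedge\overline{\eta_n}\bigr|\le
\int_{B'}\bigl|\eta^{\boxtimes n}\wedge\overline{\eta^{\boxtimes n}}\bigr|
<\infty.$$
A pole of $\eta_n$ along a divisor would make the left side infinite for some $B$,
because $|z|^{-2}$ is not integrable near $0\in\bbC$. So $\eta_n$ has no poles on
the non-singular variety $V$.
\end{pf}

The second lemma is the counterpart of \cite[Proposition 7.5]{LL2} and, like it,
is proved by counting orbits.

\begin{lemma}
\label{bounded}
The sequence $h_{Z_1},h_{Z_2},\ldots$ is bounded.
\end{lemma}

\begin{pf}
The dominant rational map $X^n\dashrightarrow Z_n$ is $S_n$-invariant, so
Lemma~\ref{properties}(i) embeds $T^i(Z_n)$ in $T^i(X^n)^{S_n}$. Choose a
homogeneous basis $v_0=1,v_1,\ldots,v_N$ of $T(X)$; then $v_1,\ldots,v_N$ have
positive degree. By Lemma~\ref{properties}(ii), the products
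$$\pr_1^*v_{j_1}\wedge\cdots\wedge\pr_n^*v_{j_n}$$
form a basis of $T(X^n)$. The group $S_n$ permutes them up to sign, and each orbit
contributes at most one dimension to the space of invariants. An orbit is
determined by the number of times each of $v_1,\ldots,v_N$ is used, and in degree
$i$ each is used at most $i$ times. Hence $\dim T^i(Z_n)\le(i+1)^N$ for all $n$.
\end{pf}

\begin{thm}
\label{negative}
For a surface $X$ of Kodaira dimension $\ge0$, there is an $m$ such that
$\nu_m(\zeta_X(t))$ is not rational over $F$. In particular, $\zeta_X(t)$ is not
pointwise rational.
\end{thm}

\begin{pf}
Replacing $X$ by a disjoint union of strata, we may assume it is
quasi-projective. Choose a model $X_0$ of a $2$-dimensional component of $X$ and
an $m\ge1$ with $H^0(X_0,\omega_{X_0}^{\otimes m})\ne0$. Let $Z_n$ be a projective
resolution of $\Sym^nX_0$, and put $g_n=h_{Z_n}$. Note that $Z_n$ is a model of a
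component of $\Sym^nX$ of the top dimension $2n$.

By Lemmas \ref{plurigenus} and \ref{properties}(iv), $\deg g_n=2mn$, so the $g_n$
are distinct. By Lemmas \ref{plurigenus} and \ref{occurs}, $g_n$ occurs in
$\nu_m([\Sym^nX])$. By Lemma~\ref{bounded}, the sequence is bounded. The theorem
follows from Proposition~\ref{criterion}.
\end{pf}

Together, Theorems \ref{positive} and \ref{negative} prove Theorem~\ref{main}.

\section{Higher dimensions and transcendence}

In the proof of irrationality, the hypothesis $\dim X=2$ mattered only for the
invariance of $\alpha^{\boxtimes n}$ in Lemma~\ref{plurigenus}. That proof works in
every positive even dimension. For curves the lemma is false, as
Lemma~\ref{curves} requires. To include odd dimensions $\ge3$, we quote a theorem
of Arapura and Archava \cite[Theorem 1]{AA}: if $X$ is connected, non-singular and
projective of dimension $d\ge2$, if $Z_n$ is a resolution of $\Sym^nX$, and if
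$md$ is even, then
\begin{equation}
\label{aa}
H^0(Z_n,\omega_{Z_n}^{\otimes m})\cong\Sym^nH^0(X,\omega_X^{\otimes m}).
\end{equation}
We obtain the following statement, which contains Shein's result
\cite[Theorem 1.2(a)]{Sh}.

\begin{thm}
Let $X$ be a variety of dimension $d\ge2$ and Kodaira dimension $\ge0$. Then for
some $m$, the series $\nu_m(\zeta_X(t))$ is transcendental over $F(t)$.
\end{thm}

\begin{pf}
Repeat the proof of Theorem~\ref{negative}, taking $m$ even and using (\ref{aa})
in place of Lemma~\ref{plurigenus}; now $\deg g_n=dmn$. By Lemma~\ref{primes}, the
coefficients of $f=\nu_m(\zeta_X(t))$ involve infinitely many variables $x_p$.
Suppose $Q(t,f)=0$ for some non-zero $Q\in\bbZ[M][t,y]$. Choose a variable $x_p$
which appears in $f$ but not in $Q$. The substitutions $x_p\mapsto x_p+c$,
$c\in\bbZ$, fix $Q$ and carry $f$ to infinitely many distinct series. Each is a
root of $Q(t,y)$ in the integral domain $F[[t]]$, which is impossible.
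\end{pf}

\end{document}
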